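\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\cF}{\mathcal F}
\newcommand{\di}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\1}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\begin{document}
\title{A short proof of limit theorems for one-dimensional diffusions:
absorbed, reflected, and snapping-out limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pilipenko and Vilmart showed that regular diffusions on the line converge
weakly to a snapping-out diffusion when their scale functions develop a jump
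and their speed measures converge. We give a short proof of this theorem in
full generality. Convergence follows from an elementary observation about
inverses of monotone functions, and the limit is identified by the
orthogonality of two Brownian martingales. No equicontinuity estimate,
auxiliary approximating diffusion, or excursion theory is needed. The same
observation proves their theorems on open intervals and on absorbing and
reflecting boundaries, in a few lines each.
\end{abstract}

\noindent\textbf{Keywords:} one-dimensional diffusions; weak convergence;
time change; local time; snapping-out diffusions.

\noindent\textbf{2020 Mathematics Subject Classification:}
Primary: 60F17, 60J60; Secondary: 60J55, 60J65.

\section{Introduction}

A regular one-dimensional diffusion is determined by its scale function and
speed measure, and it depends continuously on them as long as they do not
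degenerate. When they do degenerate, the limit may acquire a boundary or an
interface that none of the approximating processes has.

A thin insulating layer gives the basic example. Let $X_\ve$ be the diffusion
with generator
\begin{equation}\label{eq:layer}
\tfrac12(a_\ve f')',\qquad
a_\ve(x)=\kappa\ve\,\1_{|x|\le\ve}+\1_{|x|>\ve},\qquad\kappa>0.
\end{equation}
As $\ve\to0+$, the layer shrinks to a point, but the scale function still
increases by $2/\kappa$ across it. The limit is a snapping-out Brownian motion.
It is reflected at the origin and changes side whenever the local time
collected since the last change reaches an independent exponential level.

The use of the It\^o--McKean time change \cite{IM} to prove limit theorems goes
back to Stone \cite{Stone}; see also \cite{BC}, and \cite{FW,Criens} for other
convergence criteria. Processes with discontinuous scale functions were studied
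by Sch\"utze \cite{Schutze} and Ogura \cite{Ogura}. For the snapping-out
Brownian motion and particular approximations of it, see \cite{BM,Lejay,MP}.
Li and Sun \cite{LS} used Dirichlet forms to obtain convergence of
finite-dimensional distributions for general thin layers. Li \cite{Li} used
them to show that diffusions with discontinuous scale, including snapping-out
diffusions, are time-changed Brownian motions up to a homeomorphism.

The closest work is that of Pilipenko and Vilmart \cite{PV}, who proved
functional limit theorems under assumptions on scale functions and speed
measures alone. Their results culminate in the convergence to a snapping-out
diffusion, \cite[Theorem 3.19]{PV}, whose proof has three stages. They first
prove convergence to a reflected diffusion, by an equicontinuity estimate along
successive crossings of a strip. They then cut each approximating diffusion
into auxiliary diffusions on two half-lines and pass to the limit in the pieces
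and their lifetimes. Finally, they identify a limiting piece by It\^o's
excursion theory for reflected Brownian motion, and transfer the answer to
general diffusions by the chain rule for time changes.

In this paper we keep the coupling of \cite{Stone,PV} and replace these stages
by two observations. Write the expected limit as $X=s^{-1}(B(A^{-1}))$, where
$B$ is a Brownian motion and $A$ is the limiting clock.

The first observation is that the jumps of $A^{-1}$ do no harm. If $t_n\to t$,
then all limit points of $A_n^{-1}(t_n)$ lie in the interval over which $A^{-1}$
jumps at $t$, and $s^{-1}(B)$ is constant on that interval. Hence
$X_n(t_n)\to X(t)$, which is locally uniform convergence
(Lemma~\ref{lem:main}). The approximating paths are never cut into pieces.

The second is that, in the stochastic integral representation of a functional
of the part of $B$ above a level, the integrand vanishes while $B$ is below
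that level. The functional is therefore orthogonal to an explicit martingale
that moves only below the level. This gives the exponential law of the
switching threshold and its independence in one formula, for an arbitrary speed
measure (Lemma~\ref{lem:exp}).

The theorems of Section~\ref{sec:limit} are those of \cite{PV}, and our
contribution is their proof. Its ingredients have classical precedents. For
deducing convergence of paths from convergence of their reparametrizations, see
Kurtz \cite{Kurtz}. Integrands vanishing on one side of a level appear in the
martingale proof of the Ray--Knight theorems \cite[Ch.~XI, \S2]{RY}, and our
explicit martingale is of Az\'ema--Yor type \cite[Ch.~VI, \S4]{RY}.
Lemma~\ref{lem:exp} is a form of the known independence of the positive and
negative parts of a Brownian path \cite{IM}. We prove what we need of these
facts. Besides basic stochastic calculus and properties of Brownian local time,
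we quote only the It\^o--McKean representation, It\^o's representation of
Brownian functionals, and Skorokhod's representation for the initial values.

Section~\ref{sec:constr} recalls the time-change construction.
Section~\ref{sec:limit} opens with the convergence lemma and applies it to open
intervals, absorbing boundaries and reflecting endpoints in
\S\S\ref{sec:open}--\ref{sec:refl}. The main result,
Theorem~\ref{thm:SNO}, is proved in \S\ref{sec:SNO}, which does not depend on
those three subsections. In Section~\ref{sec:appl} we return to
\eqref{eq:layer}. Three elementary facts from analysis are proved in the
Appendix.

\section{Construction of one-dimensional diffusions}\label{sec:constr}

\subsection{Generalized inverses and the Brownian clock}

Let $f$ be a nondecreasing function on $\R$ or on $[0,\infty)$, with values in
$[-\infty,\infty]$. Set
\[
f^{-1}(y):=\inf\{x:f(x)>y\},\qquad
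K_f(y):=\big[\inf\{x:f(x)\ge y\},\ f^{-1}(y)\big],
\]
where $\inf\emptyset=\infty$. Then $f<y$ to the left of $K_f(y)$, $f=y$
strictly between its endpoints, and $f>y$ to its right.

Let $B$ be a Brownian motion and $\rho_y$ its first hitting time of $y$, with
$\rho_{\pm\infty}:=\infty$. Let $l(u,y)$ be its jointly continuous local time,
normalized so that
\begin{equation}\label{eq:occ}
\int_0^u\vf(B(z))\,\di z=\int_\R\vf(y)\,l(u,y)\,\di y
\end{equation}
for measurable $\vf\ge0$. The function $l(\cdot,y)$ is constant on every
interval on which $B\ne y$. In particular, $l(u,\cdot)$ vanishes outside
$B([0,u])$. Moreover, $l(u,0)>0$ for $u>\rho_0$. These properties hold almost
surely, and we omit this qualification from now on.

With a measure $\wt m$ on $\R$ we associate the clock and the open set
\begin{equation}\label{eq:A}
A(u):=\int_\R l(u,y)\,\wt m(\di y)\in[0,\infty],\qquad
G:=\operatorname{int}(\operatorname{supp}\wt m).
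\end{equation}
If $A(\tau)<\infty$ and $A'$ is the clock of $B':=B(\tau+\cdot)$, then
$A(\tau+u)=A(\tau)+A'(u)$. Therefore
\begin{equation}\label{eq:shift}
A^{-1}(A(\tau)+t)=\tau+(A')^{-1}(t),\qquad t\ge0.
\end{equation}

\begin{lem}\label{lem:flat}
If $u<v$ and $A(u)=A(v)<\infty$, then $B$ does not visit $G$ during $[u,v]$.
\end{lem}

\begin{proof}
The continuous nonnegative function $l(v,\cdot)-l(u,\cdot)$ has zero
$\wt m$-integral, so it vanishes on $G$. By \eqref{eq:occ}, $B$ spends zero
time in $G$ during $[u,v]$. Since $G$ is open and $B$ is continuous, the claim
follows.
\end{proof}

\subsection{Space-time transformation of a Brownian motion}

As in \cite{PV}, a \emph{regular diffusion} on an interval $I\subset\R$ is a
continuous strong Markov process that stays in $I$ for all time and can reach
every point of $I$ from every interior point. Its scale function $s$ is
continuous and strictly increasing. Its speed measure $m$ is positive and
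finite on nondegenerate compact subintervals of $\operatorname{int}I$. We regard
$\wt m:=m\circ s^{-1}$ as a measure on $\R$ carried by $s(I)$, so that
$G=\operatorname{int}s(I)$. We extend $s$ by $-\infty$ to the left of $I$ and
by $+\infty$ to its right.

\begin{thm}[It\^o--McKean; see {\cite[Ch.~5]{IM}, \cite[\S V.47]{RW}}]
\label{thm:IM}
Let $s,m$ be the scale function and speed measure of a regular diffusion on
$I$, and let $B(0)\in s(I)$. Then $A^{-1}(t)<\infty$ and
$B(A^{-1}(t))\in s(I)$ for all $t$, and
\begin{equation}\label{eq:X}
X(t):=s^{-1}\big(B(A^{-1}(t))\big),\qquad t\ge0,
\end{equation}
is a copy of this diffusion started from $s^{-1}(B(0))$.
\end{thm}

The local time of $X$ at a point $x$ that is not a trap is, by definition,
$l(A^{-1}(t),s(x))$. The next lemma allows bounded scale functions to be
treated together with unbounded ones.

\begin{lem}\label{lem:end}
In the setting of Theorem~\ref{thm:IM}, let $r$ be an endpoint of $s(I)$. If
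$r\notin s(X([0,T]))$, then $A^{-1}(T)<\rho_r$. In particular, this holds for
all $T$ if $r\notin s(I)$.
\end{lem}

\begin{proof}
Suppose that $\rho_r\le A^{-1}(T)$. Then $r$ is finite, and $\rho_r>0$ because
$B(0)=s(X(0))\ne r$. For $u<\rho_r$ close to $\rho_r$ we have $A(u)\le T$ and
$B(u)\in G$. Lemma~\ref{lem:flat} gives $A^{-1}(A(u))=u$, so $B(u)$ belongs to
the compact set $s(X([0,T]))$. Letting $u\uparrow\rho_r$, we obtain a
contradiction.
\end{proof}

\section{Limit theorems}\label{sec:limit}

For $n\ge1$, let $X_n$ be a regular diffusion on an interval $I_n$ with
endpoints $\alpha_n<\beta_n$. Denote its scale function and speed measure by
$s_n,m_n$, and put $\wt m_n:=m_n\circ s_n^{-1}$. Take random variables
$\eta_n\overset{d}{=}s_n(X_n(0))$ and $\eta$, and a Brownian motion $B$ with
$B(0)=\eta$ whose increments are independent of all of them. Put
$\ve_n:=\eta_n-\eta$. By Theorem~\ref{thm:IM}, applied to $\ve_n+B$, we may
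assume that
\begin{equation}\label{eq:Xn}
X_n(t)=s_n^{-1}\big(\ve_n+B(A_n^{-1}(t))\big),\qquad
A_n(u)=\int_\R l(u,y-\ve_n)\,\wt m_n(\di y).
\end{equation}
Whenever $s_n(X_n(0))\Rightarrow\eta$, we use Skorokhod's representation
theorem to arrange that $\ve_n\to0$ almost surely. Convergence in distribution
in $C([0,\infty))$ then follows from almost sure locally uniform convergence of
the copies \eqref{eq:Xn}.

The limit $X$ will always be given by \eqref{eq:A} and \eqref{eq:X}, for some
nondecreasing function $s$ and some measure $\wt m$. They need not come from a
regular diffusion. If $\ve_n\to0$ and $\wt m_n\to\wt m$ vaguely on an open
interval $J$, then Lemma~\ref{lem:vague}, applied to $l(u,\cdot-\ve_n)$, gives
\begin{equation}\label{eq:clocks}
A_n(u)\to A(u)\qquad\text{whenever }B([0,u])\subset J.
\end{equation}

\begin{lem}\label{lem:main}
Fix a sample point at which $\ve_n\to0$, and $T$ such that
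$v:=A^{-1}(T)<\infty$. Put $R:=B([0,v])$ and assume that:
\begin{itemize}
\item[$\mathbf C_1$.] $A_n\to A$ on a dense subset of $[0,v']$ for some $v'>v$,
infinite limits being allowed;
\item[$\mathbf C_2$.] $s_n^{-1}(y_n)\to s^{-1}(y)\in\R$ whenever
$y_n\to y\in R$;
\item[$\mathbf C_3$.] $s^{-1}=0$ on $R\setminus G$.
\end{itemize}
Then $X$ is continuous on $[0,T]$, and $X_n\to X$ uniformly on $[0,T]$.
\end{lem}

\begin{proof}
Let $t_n\to t$ in $[0,T]$, and put $K:=K_A(t)\subset[0,v]$. We have
\begin{equation}\label{eq:const}
s^{-1}(B(u))=X(t),\qquad u\in K.
\end{equation}
Indeed, at the right endpoint of $K$ this is the definition of $X$. If $K$ is
not a single point, then $A=t$ in its interior. By Lemma~\ref{lem:flat} and
continuity, $B(K)\subset R\setminus G$, so $s^{-1}(B)=0$ on all of $K$.

By $\mathbf C_1$ and Lemma~\ref{lem:inv}, every subsequence of $A_n^{-1}(t_n)$
has a further subsequence converging to some $u\in K$. Along it,
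$\mathbf C_2$ and \eqref{eq:const} give $X_n(t_n)\to s^{-1}(B(u))=X(t)$. Hence
$X_n(t_n)\to X(t)$ along the whole sequence, and Lemma~\ref{lem:unif} applies.
\end{proof}

In \S\S\ref{sec:open}--\ref{sec:refl} the limit $X=X_0$ is a regular diffusion
on $I_0$, with $s=s_0$, $\wt m=m_0\circ s_0^{-1}$ and $\eta=s_0(X_0(0))$.

\subsection{Open intervals}\label{sec:open}

\begin{thm}[{\cite[Theorems 3.1 and 3.2]{PV}}]\label{thm:open}
Let $\alpha_0<\beta_0$ be the endpoints of $I_0$. Assume that:
\begin{itemize}
\item[$\mathbf A_1$.] $\limsup\alpha_n\le\alpha_0$ and
$\liminf\beta_n\ge\beta_0$;
\item[$\mathbf A_2$.] $s_n\to s_0$ pointwise on $(\alpha_0,\beta_0)$;
\item[$\mathbf A_3$.] $m_n\to m_0$ vaguely on $(\alpha_0,\beta_0)$.
\end{itemize}
Suppose that the copies \eqref{eq:Xn} satisfy $X_n(0)\to X_0(0)$ almost surely.
Then, almost surely, $X_n\to X_0$ uniformly on every interval $[0,T]$ on which
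$X_0$ stays in $(\alpha_0,\beta_0)$.
\end{thm}

\begin{proof}
By monotonicity, the convergence in $\mathbf A_2$ is locally uniform. Thus
$\ve_n\to0$ when $X_0(0)\in(\alpha_0,\beta_0)$. If $\vf\ge0$ is continuous with
compact support in $G=s_0((\alpha_0,\beta_0))$, then Lemma~\ref{lem:vague}
applies to $\vf\circ s_n$ and $m_n$. Hence $\wt m_n\to\wt m$ vaguely on $G$.
Lemma~\ref{lem:end} gives $R\subset G$. Now $\mathbf C_1$ follows from
\eqref{eq:clocks}, $\mathbf C_2$ follows from Lemma~\ref{lem:inv}, and
$\mathbf C_3$ is vacuous.
\end{proof}

\subsection{Absorbing boundary}\label{sec:abs}

In this subsection and the next, $I_0=[0,\infty)$, $s_0(0)=0$, and
$r:=s_0(+\infty)\le\infty$. The diffusion $X_0$ is absorbed at $0$ if
$m_0([0,1])=\infty$. Otherwise it is reflected, possibly in a sticky way.

\begin{thm}[{\cite[Theorem 3.6]{PV}}]\label{thm:abs}
Let $m_0([0,1])=\infty$. Assume that:
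\begin{itemize}
\item[$\mathbf A_1'$.] $\beta_n\to+\infty$ and $\alpha_n\to a\in[-\infty,0]$;
\item[$\mathbf A_2'$.] $\hat s(x):=\lim s_n(x)\in[-\infty,\infty]$ exists for
$x>a$, is negative on $(a,0)$, and equals $s_0$ on $(0,\infty)$;
\item[$\mathbf A_3'$.] $m_n\to m_0$ vaguely on $(0,\infty)$, and
$\wt m_n([-\delta,\delta])\to\infty$ for every $\delta>0$;
\item[$\mathbf B$.] $s_n(X_n(0))\Rightarrow s_0(X_0(0))$.
\end{itemize}
Then $X_n\Rightarrow X_0$ in $C([0,\infty))$.
\end{thm}

\begin{proof}
If $u>\rho_0$, then $l(u,\cdot)\ge c>0$ on some interval $[-2\delta,2\delta]$.
Hence $A(u)=\infty$, and $A_n(u)\ge c\,\wt m_n([-\delta,\delta])$ for large
$n$, so $A_n(u)\to\infty$. In particular, $v\le\rho_0$.
Lemma~\ref{lem:end} gives $v<\rho_r$. Thus $R\subset[0,r)=G\cup\{0\}$, and
$\mathbf C_3$ holds.

As in the preceding proof, $\wt m_n\to\wt m$ vaguely on $(0,r)$. By
\eqref{eq:clocks}, $A_n(u)\to A(u)$ also for $u<\rho_0\wedge\rho_r$. This gives
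$\mathbf C_1$ with any $v'\in(v,\rho_r)$.

Finally, put $\hat s(x):=-\infty$ for $x\le a$. Then $s_n\to\hat s$ except
possibly at $a$, and $K_{\hat s}(y)=\{s_0^{-1}(y)\}$ for $y\in[0,r)$.
Lemma~\ref{lem:inv} yields $\mathbf C_2$.
\end{proof}

\subsection{Reflecting endpoint}\label{sec:refl}

\begin{thm}[{\cite[Theorem 3.12]{PV}}]\label{thm:refl}
Let $m_0([0,1])<\infty$. Assume $\mathbf A_1'$, $\mathbf B$, and:
\begin{itemize}
\item[$\mathbf A_2''$.] $s_n(x)\to s_0(x)$ for $x>0$, and $s_n(x)\to-\infty$
for $x<0$;
\item[$\mathbf A_3''$.] $\wt m_n\to\wt m$ vaguely on $(-\infty,r)$.
\end{itemize}
Then $X_n\Rightarrow X_0$ in $C([0,\infty))$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:end} gives $R\subset(-\infty,r)$, so $\mathbf C_1$ follows from
\eqref{eq:clocks}. For every $y<r$ the interval $K_{s_0}(y)$ is a single real
point, so $\mathbf C_2$ follows from Lemma~\ref{lem:inv}. This point is $0$
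when $y\le0$, which gives $\mathbf C_3$.
\end{proof}

\subsection{Snapping-out diffusions}\label{sec:SNO}

Let $X_+$ and $X_-$ be regular diffusions on $I_+=[0,\infty)$ and
$I_-=(-\infty,0]$. Denote their scale functions by $s_\pm$, and assume that
their speed measures $m_\pm$ are finite on compact subsets of $I_\pm$. Let
$L_\pm$ be their local times at $0$, as defined after Theorem~\ref{thm:IM}. We
write $0\pm$ for the point $0$ of $I_\pm$.

Fix $\lambda_\pm>0$. By a \emph{positive} or \emph{negative piece} we mean a
random path, of possibly infinite duration, distributed as
\[
\big(X_\pm(t),\ 0\le t<\sigma_\pm\big),\qquad
\sigma_\pm:=\inf\{t\ge0:L_\pm(t)\ge\xi_\pm\},
\]
where $\xi_\pm$ is exponential with parameter $\lambda_\pm$ and independent of
$(X_\pm,L_\pm)$.

\begin{defn}[{\cite[Definition 3.15]{PV}}]\label{def:SNO}
Take independent pieces of alternating signs, the first started from $x$ and
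all the others from $0\pm$. Concatenate them, stopping at the first infinite
piece if there is one. The result is the \emph{snapping-out diffusion} started
from $x$, with scale functions $s_\pm$, speed measures $m_\pm$ and transmission
intensities $\lambda_\pm$. We view it as a real-valued process by identifying
$0-$ and $0+$.
\end{defn}

Assume from now on that $s_-(0)<s_+(0)$, and set
\begin{gather*}
b_\pm:=s_\pm(0),\qquad h:=b_+-b_-,\qquad r_\pm:=s_\pm(\pm\infty),\qquad
J:=(r_-,r_+),\\
s:=s_-\1_{(-\infty,0)}+s_+\1_{[0,\infty)},\qquad
\wt m_\pm:=m_\pm\circ s_\pm^{-1},\qquad \wt m:=\wt m_-+\wt m_+ .
\end{gather*}
The clock of $\wt m$ is $A=A_-+A_+$, where $A_\pm$ is the clock of $\wt m_\pm$,
and $G=J\setminus[b_-,b_+]$. If $B(0)\in J$, then
\begin{equation}\label{eq:noexit}
A^{-1}(T)\le A_\pm^{-1}(T)<\rho_{r_\pm},\qquad T\ge0.
\end{equation}
For the second inequality, note that $A_\pm$ vanishes until $B$ enters
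$s_\pm(I_\pm)$, and apply Lemma~\ref{lem:end} to $B$ restarted at that moment.

We can now state the main theorem and the representation of its limit.

\begin{thm}[{\cite[Theorem 3.19]{PV}}]\label{thm:SNO}
Let $s_\pm,m_\pm$ be as above, and let $X_n$, $n\ge1$, be regular diffusions on
$\R$. Assume that:
\begin{enumerate}
\item $s_n\to s_-$ pointwise on $(-\infty,0)$, and $s_n\to s_+$ pointwise on
$(0,\infty)$;
\item $\wt m_n\to\wt m_-$ vaguely on $(r_-,b_+)$, and $\wt m_n\to\wt m_+$
vaguely on $(b_-,r_+)$;
\item $X_n(0)\Rightarrow x$ for some $x\ne0$.
\end{enumerate}
Then $X_n$ converges in distribution in $C([0,\infty))$ to the snapping-out
diffusion started from $x$, with scale functions $s_\pm$, speed measures
$m_\pm$ and transmission intensities $\lambda_-=\lambda_+=1/(2h)$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.22]{PV}}]\label{thm:repr}
Let $B(0)=y\in J$. Then $X=s^{-1}(B(A^{-1}))$ is a snapping-out diffusion with
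scale functions $s_\pm$, speed measures $m_\pm$ and intensities
$\lambda_\pm=1/(2h)$. If $y=s_\pm(x)$, it starts from $x\in I_\pm$. If
$b_-<y<b_+$, it starts from $0+$ with probability $(y-b_-)/h$, and from $0-$
otherwise.
\end{thm}

\begin{remk}\label{remk:weaker}
In \cite{PV}, assumption 2 is imposed on the possibly larger intervals
$(-\infty,b_+)$ and $(b_-,\infty)$. The proof below also allows assumption 3 to
be replaced by $s_n(X_n(0))\Rightarrow\eta$, for any random variable $\eta$
with values in $J$. The limit is then the process of Theorem~\ref{thm:repr}
with $B(0)=\eta$.
\end{remk}

\begin{proof}[Proof of Theorem~\ref{thm:SNO}]
By monotonicity, $s_n\to s$ uniformly near $x$. Hence
$s_n(X_n(0))\Rightarrow\eta:=s(x)$, and we may assume that $\ve_n\to0$. We
check the conditions of Lemma~\ref{lem:main} for an arbitrary $T$.

By \eqref{eq:noexit}, $v<\infty$ and $R\subset J$. The two open intervals in
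assumption 2 cover $J$, and on each of them the limit measure coincides with
$\wt m$. A partition of unity shows that $\wt m_n\to\wt m$ vaguely on $J$, so
\eqref{eq:clocks} gives $\mathbf C_1$. Since $s$ is strictly increasing,
$K_s(y)$ is a single real point for every $y\in J$, so Lemma~\ref{lem:inv}
gives $\mathbf C_2$. This point is $0$ for $y\in[b_-,b_+]=J\setminus G$, which
gives $\mathbf C_3$.

Thus $X_n\to X=s^{-1}(B(A^{-1}))$ locally uniformly, almost surely. The law of
$X$ is given by Theorem~\ref{thm:repr}.
\end{proof}

It remains to prove Theorem~\ref{thm:repr}, which involves no approximation.
Suppose that $B(0)=y\in[b_+,r_+)$, and construct the positive diffusion and its
local time from $B$:
\[
X_+(t)=s_+^{-1}\big(B(A_+^{-1}(t))\big),\qquad L_+(t)=l(A_+^{-1}(t),b_+).
\]
Put $\rho:=\rho_{b_-}$ and $\xi:=l(\rho,b_+)$.

\begin{lem}\label{lem:exp}
The random variable $\xi$ is exponential with parameter $1/(2h)$ and is
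independent of $(X_+,L_+)$.
\end{lem}

\begin{proof}
After a translation, $b_+=0$ and $b_-=-h$. Let $(\cF_u)$ be the augmented
filtration of $B$, and let $F$ be a bounded measurable functional of
$(X_+,L_+)$. By It\^o's representation theorem \cite[Ch.~V, \S3]{RY}, which
applies to every square integrable functional of $B$, there is a predictable
$H$ such that
\[
F=\E F+\int_0^\infty H(u)\,\di B(u),\qquad \E\int_0^\infty H(u)^2\,\di u<\infty.
\]
We claim that
\begin{equation}\label{eq:H}
H(u)\,\1_{B(u)<0}=0\qquad\text{for almost all }(u,\omega).
\end{equation}
Fix $q\ge0$ and put $D_q:=\inf\{u\ge q:B(u)\ge0\}$. Then
\[
B':=B(D_q+\cdot)=\max(B(q),0)+W,
\]
where $W$ is a standard Brownian motion independent of $\cF_{D_q}$. For
$t<A_+(q)$, the pair $(X_+(t),L_+(t))$ is determined by $B|_{[0,q]}$. No local
time at nonnegative levels is gained during $[q,D_q]$. Hence, by
\eqref{eq:shift}, for $t=A_+(q)+t'$ with $t'\ge0$ this pair equals
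\[
\big(X_+'(t'),\ l(q,0)+L_+'(t')\big),
\]
where $X_+',L_+'$ are constructed from $B'$. Thus $F$ is a measurable function
of $B|_{[0,q]}$ and $W$, and so $\E[F\mid\cF_{D_q}]=\E[F\mid\cF_q]$. This says
that $\int_q^{D_q}H\,\di B=0$, so $\E\int_q^{D_q}H^2\,\di u=0$. The intervals
$[q,D_q)$ with rational $q$ cover $\{u:B(u)<0\}$, and \eqref{eq:H} follows.

Now let $\theta>0$, $B^-:=\max(-B,0)$, and
\[
M(u):=\big(1+2\theta B^-(u)\big)\,e^{-\theta l(u,0)}.
\]
Tanaka's formula reads $\di B^-=-\1_{B<0}\,\di B+\frac12\,\di l(\cdot,0)$, and
$B^-=0$ on the support of $\di l(\cdot,0)$. In the product rule for $M$ the
local time terms therefore cancel, leaving
\[
M(u)=1-2\theta\int_0^u e^{-\theta l(z,0)}\,\1_{B(z)<0}\,\di B(z).
\]
On $[0,\rho]$ we have $0\le M\le1+2\theta h$, so the integral stopped at $\rho$
is a square integrable martingale. By \eqref{eq:H} and It\^o's isometry,
$\E[FM(\rho)]=\E F$. Since $M(\rho)=(1+2\theta h)e^{-\theta\xi}$, we obtain
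\[
\E\big[Fe^{-\theta\xi}\big]=\frac{\E F}{1+2\theta h},\qquad\theta>0.
\]
Both assertions follow from the uniqueness of Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repr}]
Let first $y\ge b_+$. On $[0,\rho]$ we have $A=A_+$. For $t<A(\rho)$ it follows
that $A^{-1}(t)=A_+^{-1}(t)\le\rho$, so $X(t)=X_+(t)$ and $L_+(t)\le\xi$. For
$t\ge A(\rho)$ it follows that $A_+^{-1}(t)\ge\rho$, so $L_+(t)\ge\xi$. Hence
\[
\inf\{t:L_+(t)\ge\xi\}\le A(\rho)\le\inf\{t:L_+(t)>\xi\},
\]
where infinite values are allowed. For a given path $L_+$, the two infima
differ for at most countably many values of $\xi$. By Lemma~\ref{lem:exp}, they
coincide almost surely, and $(X(t),\,t<A(\rho))$ is a positive piece started
from $s_+^{-1}(y)$. This piece is a function of $B$ stopped at $\rho$.
Symmetrically, a Brownian motion started in $(r_-,b_-]$ and stopped at $b_+$
produces a negative piece.

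Put $\tau_0:=0$, and let $\tau_1=\rho<\tau_2<\cdots$ be the successive hitting
times of $b_-,b_+,b_-,\dots$ They are finite and tend to infinity. By the
strong Markov property, the segments of $B$ between these times are
independent, so they produce independent pieces of alternating signs. If
$A(\tau_k)<\infty$, then \eqref{eq:shift} shows that on
$[A(\tau_k),A(\tau_{k+1}))$ the process $X$ runs through the piece produced by
the segment starting at $\tau_k$. These intervals cover $[0,\infty)$, because
$A(\infty)=\infty$ by \eqref{eq:noexit}. Thus $X$ is the process of
Definition~\ref{def:SNO}.

The case $y\le b_-$ is symmetric. If $b_-<y<b_+$, then $A$ vanishes until $B$
leaves $(b_-,b_+)$, and the exit is through $b_+$ with probability $(y-b_-)/h$.
Restarting $B$ at the exit time reduces this case to the previous ones.
\end{proof}

\section{Application: a diffusion started inside a thin layer}\label{sec:appl}

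Consider the diffusion \eqref{eq:layer}. Its speed measure is the Lebesgue
measure, and its scale function is $s_\ve(x)=\int_0^x\di z/a_\ve(z)$. The
measure $\wt m_\ve$ has density $\kappa\ve$ on $[-1/\kappa,1/\kappa]$ and
density $1$ elsewhere. Assumptions 1 and 2 of Theorem~\ref{thm:SNO} therefore
hold with
\[
s_\pm(x)=x\pm1/\kappa,\qquad m_\pm(\di x)=\di x,\qquad h=2/\kappa.
\]
If $X_\ve(0)=x\ne0$, the limit is the snapping-out Brownian motion started from
$x$, with intensities $\kappa/4$.

Remark~\ref{remk:weaker} also covers a start inside the layer. If
$X_\ve(0)=c\ve$ with $|c|\le1$, then $s_\ve(X_\ve(0))=c/\kappa$. The limit is
the same process, started from $0\pm$ with probabilities $(1\pm c)/2$.

\section{Appendix}

\subsection{Convergence of functions}

\begin{lem}\label{lem:inv}
Let $f_n,f$ be nondecreasing functions with common domain $\R$ or $[0,\infty)$,
and let $y_n\to y\in\R$. Assume that $K_f(y)=[c,d]$ with $c,d$ finite, and that
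$f_n\to f$ on a dense subset of a neighborhood of $[c,d]$ in the domain. Then
\[
c\le\liminf f_n^{-1}(y_n)\le\limsup f_n^{-1}(y_n)\le d.
\]
In particular, $f_n^{-1}(y_n)\to f^{-1}(y)$ if $c=d$.
\end{lem}

\begin{proof}
Let $x$ be a point of convergence. If $x>d$, then $f(x)>y$, so for large $n$ we
have $f_n(x)>y_n$ and $f_n^{-1}(y_n)\le x$. If $x<c$, then $f(x)<y$, so for
large $n$ we have $f_n(x)<y_n$ and $f_n^{-1}(y_n)\ge x$. Let $x\downarrow d$
and $x\uparrow c$, respectively. If $c$ is the left endpoint of the domain, the
lower bound is trivial.
\end{proof}

\begin{lem}\label{lem:unif}
Let $f_n,f\colon[0,T]\to\R$ satisfy $f_n(t_n)\to f(t)$ whenever $t_n\to t$.
Then $f$ is continuous and $f_n\to f$ uniformly.
\end{lem}

\begin{proof}
The hypothesis passes to subsequences, since missing terms can be set equal to
$t$. Given $t_k\to t$, choose increasing $n_k$ with
$|f_{n_k}(t_k)-f(t_k)|<1/k$. Then $f(t_k)\to f(t)$, so $f$ is continuous. If
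the convergence were not uniform, there would be $\delta>0$, increasing $n_k$
and a convergent sequence $(t_k)$ with $|f_{n_k}(t_k)-f(t_k)|\ge\delta$. This
is impossible, because both terms have the same limit.
\end{proof}

\subsection{Vague convergence}

Let $\mu$ be locally finite on an open interval $J$. We say that $\mu_n\to\mu$
\emph{vaguely on $J$} if $\int\vf\,\di\mu_n\to\int\vf\,\di\mu$ for all
continuous $\vf\ge0$ with compact support in $J$.

\begin{lem}\label{lem:vague}
Let $\mu_n\to\mu$ vaguely on $J$. Let $\vf_n\ge0$ be continuous functions that
converge uniformly to $\vf$ and, for large $n$, vanish outside a fixed compact
set $Q\subset J$. Then $\int\vf_n\,\di\mu_n\to\int\vf\,\di\mu$.
\end{lem}

\begin{proof}
A test function dominating $\1_Q$ shows that $\limsup\mu_n(Q)<\infty$. Hence
$\int|\vf_n-\vf|\,\di\mu_n\to0$, while $\int\vf\,\di\mu_n\to\int\vf\,\di\mu$.
\end{proof}

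\end{document}
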